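\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\lc}{\lesssim}
\newcommand{\bi}{\mathbf i}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Convolution powers of Salem measures]{Convolution powers of Salem measures\\ by random sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Chen and Seeger on Salem measures all of whose convolution powers have optimal regularity, and deduce their sharp Fourier restriction theorem. The measure is constructed by repeatedly sampling points from a smooth density. The Fourier decay, the ball conditions and the H\"older bounds all follow from one elementary moment inequality.
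\end{abstract}
\maketitle

\section{Introduction}
Stein observed that decay of the Fourier transform of a measure $\mu$ on $\R^d$ leads to restriction inequalities
\begin{equation}\label{restr}
\|\widehat F\|_{L^2(\mu)}\le C\|F\|_{L^p(\R^d)}
\end{equation}
with $p>1$. The Stein--Tomas theorem for the sphere \cite{tomas} was carried over to fractal measures by Mockenhaupt \cite{mock} and Mitsis \cite{mitsis}, and the endpoint was added by Bak and Seeger \cite{bs}. We shall consider the following class of measures, with the terminology of \cite{cs}.

\smallskip
\noindent{\bf Definition.} {\it Let $\mu$ be a Borel probability measure whose support is compact and has Hausdorff dimension $\alpha$. We call $\mu$ an upper regular $\alpha$-Salem measure if $|\widehat\mu(\xi)|\le C|\xi|^{-\alpha/2}$ and $\mu(B(x,t))\le Ct^\alpha$ for all $\xi\ne0$, $x\in\R^d$ and $t>0$.}
\smallskip

For such measures the results just quoted give \eqref{restr} when $p\le\frac{4d-2\alpha}{4d-3\alpha}$. For the sharpness of the general theorem see Hambrook and \L aba \cite{hl}, Chen \cite{chen2}, and Fraser, Hambrook and Ryou \cite{fhr}. Chen and Seeger showed that particular Salem measures do much better.

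\begin{theoremx}[{\cite[Theorem A]{cs}}]\label{thmA}
Let $n\ge2$ be an integer and $\alpha=d/n$. There is an upper regular $\alpha$-Salem measure on $\R^d$ for which \eqref{restr}, with $1\le p\le 2$, holds precisely when $p\le\frac{2d}{2d-\alpha}$.
\end{theoremx}

\noindent{\it Remark.} Shmerkin and Suomala \cite{ss1} independently found related examples in low dimensions. \L aba and Wang \cite{lw} later used $\Lambda(p)$ sets and decoupling to obtain the range $p<\frac{2d}{2d-\alpha}$ for Cantor measures of arbitrary dimension $0<\alpha<d$.
\medskip

Theorem \ref{thmA} is a consequence of the boundedness of the $n$-fold convolution $\mu^{*n}=\mu*\dots*\mu$. Singular measures with regular convolution squares were studied by Wiener and Wintner \cite{ww} and by Saeki \cite{saeki}. K\"orner \cite{korner} found the sharp relation, on the line, between the dimension of the support of $\mu$ and the H\"older exponent of $\mu*\mu$. The main theorem of \cite{cs} treats all dimensions and all powers at once.

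To state it, fix a nondecreasing function $\psi:(0,\infty)\to(0,\infty)$ such that $t^{-\eps}\psi(t)\to\infty$ as $t\to0$, for each $\eps>0$. Thus
\begin{equation}\label{psi}
\psi(t)\ge c_\eps t^\eps,\qquad 0<t\le1,\quad\eps>0 .
\end{equation}
For $\rho=k+\theta$, with $k\ge0$ an integer and $0\le\theta<1$, let $C^{\rho,\psi}$ be the Banach space of $k$ times continuously differentiable functions on $\R^d$ with finite norm
\[
\|F\|_{C^{\rho,\psi}}=\|F\|_{C^k}+\sum_{|\gamma|=k}\,\sup_{x\ne y}
\frac{|\partial^\gamma F(x)-\partial^\gamma F(y)|}{|x-y|^\theta\,\psi(|x-y|)} .
\]
Here $\|F\|_{C^k}=\sum_{|\gamma|\le k}\|\partial^\gamma F\|_\infty$.

\begin{theoremx}[{\cite[Theorem C]{cs}}]\label{thmB}
For $d\ge1$ and $0<\alpha<d$ one can find a compactly supported Borel probability measure $\mu$ on $\R^d$ such that the following hold.

(i) The Hausdorff dimension and the lower Minkowski dimension of $\supp\mu$ both equal $\alpha$.

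(ii) $|\widehat\mu(\xi)|\lc\psi(1/|\xi|)\,|\xi|^{-\alpha/2}$ whenever $|\xi|\ge1$.

(iii) If $1\le n<d/\alpha$, then $\mu^{*n}(B(x,t))\lc\psi(t)\,t^{n\alpha}$ for $x\in\R^d$, $0<t<1$.

(iv) If $n\ge d/\alpha$, then $\mu^{*n}$ has a compactly supported density in $C^{\rho_n,\psi}$, where $\rho_n=\frac{n\alpha-d}2$.
\end{theoremx}

In \cite{cs} the function $\psi$ is also assumed to be bounded and doubling; we shall not need this. The exponents are optimal, see \cite[\S\S1--2]{cs}. The Bochner--Riesz type multipliers of \cite[\S4]{cs} are a further application, which we do not revisit.

The original proof extends K\"orner's Baire category argument on the torus. A random subset of a finite group is analyzed by several inductions involving martingale inequalities. It is then mollified, periodized and multiplied with a given density, and the outcome is transferred to $\R^d$. A different approach, through random Cantor martingales, is due to Shmerkin and Suomala \cite{ss1,ss2}. It gives H\"older continuous convolution powers for a wide class of measures, but not the critical exponents in (iv).

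Our purpose is to give a simpler proof. From \cite{korner,cs} we keep the plan of approximating a smooth density by one with thin support, built from random point masses, with a dimension parameter $\beta$ slightly larger than $\alpha$. (See \cite{salem,bluhm} for earlier random constructions of Salem sets, and \cite{denson} for another use of K\"orner's method.) We depart from these arguments in three ways. The points are sampled from the given density itself, so that no periodization, multiplication or transference is needed. The probabilistic estimates are replaced by a single moment bound, proved by counting, without induction on $n$. Finally, this one bound yields all of (ii), (iii) and (iv).

\smallskip
{\it Notation.} Balls $B(x,t)$ are open, and $\widehat F(\xi)=\int e^{-2\pi i x\cdot\xi}F(x)\,dx$. An integrable function $F$ is identified with the measure $F\,dx$. The class of nonnegative $f\in C_c^\infty(\R^d)$ with $\int f=1$ is denoted by $\cD$. We write $A\lc B$ for $A\le CB$. The constant $C$ may depend on all fixed data, but never on the sample size $P$, the scale $r$ or the sample points introduced below.

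\smallskip
{\it Structure of the paper.} In \S\ref{sec:constr} we deduce Theorem \ref{thmB} from the moment bound, which is proved in \S\ref{sec:moments}. Theorem \ref{thmA} is derived in \S\ref{sec:restr}.

\section{Construction of the measure}\label{sec:constr}

\subsection{\it A family of seminorms}
For $1\le n<d/\alpha$ let
\[
K_n(x)=\frac1{|x|^{n\alpha}\psi(|x|)}\quad\text{if }0<|x|\le1,
\]
and $K_n(x)=0$ otherwise. By \eqref{psi}, $K_n(x)\lc|x|^{-s}$ for every $s>n\alpha$. In particular $K_n$ is integrable. For $F\in C_c^\infty(\R^d)$ put
\[
N_0(F)=\sup_{|\xi|\ge1}\frac{|\xi|^{\alpha/2}|\widehat F(\xi)|}{\psi(1/|\xi|)},
\qquad
N_n(F)=\begin{cases}\|K_n*F\|_\infty,&1\le n<d/\alpha,\\[2pt]
\|F\|_{C^{\rho_n,\psi}},&n\ge d/\alpha.\end{cases}
\]
These are finite, and they correspond to (ii), (iii) and (iv). Indeed, $K_n$ is radially nonincreasing, so for $F\ge0$ and $1\le n<d/\alpha$ we have
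\begin{equation}\label{ball}
\int_{B(x,t)}F\le\psi(t)\,t^{n\alpha}N_n(F),\qquad x\in\R^d,\quad 0<t<1 .
\end{equation}

H\"older norms will be estimated by the following standard interpolation. If $\rho=k+\theta$ as above, $0<\eps\le1-\theta$ and $0<r\le1$, then
\begin{equation}\label{holder}
\|F\|_{C^{\rho,\psi}}\lc r^{-\rho-\eps}M,\qquad\text{where }
M=\max_{|\gamma|\le k+1}r^{|\gamma|}\|\partial^\gamma F\|_\infty .
\end{equation}
To see this, note first that $\|F\|_{C^k}\lc r^{-k}M$. For $|\gamma|=k$ and $t=|x-y|$, the mean value theorem gives
\[
|\partial^\gamma F(x)-\partial^\gamma F(y)|\lc r^{-k}M\min\{1,t/r\}
\le r^{-\rho-\eps}M\min\{1,t\}^{\theta+\eps},
\]
and $\min\{1,t\}^{\theta+\eps}\lc t^\theta\psi(t)$ by \eqref{psi} and the monotonicity of $\psi$.

By \eqref{holder} with $r=1$, and since $K_n\in L^1$, for each $n\ge1$ there is an integer $L=L(n)$ such that
\begin{equation}\label{crude}
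N_n(F)\lc\|F\|_{C^L}.
\end{equation}

\subsection{\it Sampling from a density}\label{sec:sampling}
Fix $f\in\cD$. Let $X_1,\dots,X_P$ be independent random points of $\supp f$, each with density $f$, and consider the signed measure
\[
\sigma=\frac1P\sum_{i=1}^P(\delta_{X_i}-f).
\]
The following inequality is proved in \S\ref{sec:moments}.

\begin{proposition}\label{moment}
Let $n\ge1$ and let $q\ge2$ be an even integer. For every real-valued $h\in C_c(\R^d)$,
\[
\Big(\E\Big|\int h\,d\sigma^{*n}\Big|^q\Big)^{1/q}
\le C\Big(P^{-n}\|h\|_\infty+P^{-n/2}\|h\|_\infty^{1/2}\|h\|_1^{1/2}\Big),
\]
where $C$ depends only on $n$, $q$ and $\|f\|_\infty$.
\end{proposition}

Now fix $\beta>\alpha$ and let
\[
r=P^{-1/\beta}.
\]
Choose $\varphi\in\cD$ supported in $B(0,1/2)$, and set $\varphi_r=r^{-d}\varphi(\cdot/r)$ and $\Phi_r=\varphi_r*\varphi_r$. Our approximation to $f$ is
\begin{equation}\label{gdef}
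g=\frac1P\sum_{i=1}^P\Phi_r(\cdot-X_i)=f*\Phi_r+u,\qquad\text{where } u=\sigma*\Phi_r .
\end{equation}
It belongs to $\cD$ and is supported in $P$ balls of radius $r$ centered in $\supp f$. We use two factors $\varphi_r$ so that one of them can convert $L^q$ bounds into uniform bounds.

\begin{lemma}\label{sup}
Let $n\ge1$. Let $K$ be a finite positive measure on the closed unit ball, and suppose that $\|K*\varphi_r\|_\infty\lc r^{-s}$ for some fixed $s\le n\beta$. Then, for every multiindex $\gamma$ and every $\eps>0$,
\[
\E\,\|\partial^\gamma(K*u^{*n})\|_\infty\lc r^{\frac{n\beta-s}2-|\gamma|-\eps}.
\]
\end{lemma}

\begin{proof}
Let $h=K*\varphi_r$, so that $\|h\|_1\lc1$ and $\|h\|_\infty\lc r^{-s}$. Take an even integer $q>d/\eps$. Proposition \ref{moment}, applied to $h(x-\cdot)$, shows that
\[
\big(\E|\sigma^{*n}*h(x)|^q\big)^{1/q}\lc r^{n\beta-s}+r^{\frac{n\beta-s}2}\le 2r^{\frac{n\beta-s}2},
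\]
uniformly in $x$. The functions $\sigma^{*n}*h$ are supported in a ball which depends only on $f$ and $n$. Integrating over this ball we obtain
\[
\E\|\sigma^{*n}*h\|_q\le\big(\E\|\sigma^{*n}*h\|_q^q\big)^{1/q}\lc r^{\frac{n\beta-s}2}.
\]
Next,
\[
\partial^\gamma(K*u^{*n})=(\sigma^{*n}*h)*\partial^\gamma\varphi_r*\varphi_r^{*(2n-2)},
\]
and the last factor is a probability measure (it is $\delta_0$ if $n=1$). The lemma follows from H\"older's inequality, since $\|\partial^\gamma\varphi_r\|_{q'}\lc r^{-|\gamma|-d/q}$, where $q'=q/(q-1)$.
\end{proof}

The choice $K=\delta_0$, $s=d$ gives
\begin{equation}\label{deriv}
\E\,\|\partial^\gamma u^{*n}\|_\infty\lc r^{\frac{n\beta-d}2-|\gamma|-\eps}\qquad\text{if }n\beta\ge d .
\end{equation}

\subsection{\it Approximation}

\begin{lemma}\label{approx}
Let $f\in\cD$, $\beta>\alpha$, and let $g$ be as in \eqref{gdef}. Then, as $P\to\infty$,
\[
\E\,N_0(g-f)\to0,\qquad \E\,N_n(g^{*n}-f^{*n})\to0\quad\text{for each }n\ge1 .
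\]
\end{lemma}

\begin{proof}
Define $R_n$ by
\[
g^{*n}-f^{*n}=u^{*n}+R_n .
\]
We treat the remainder first, and then the main term in each of the three types of seminorm. Throughout, $\eps>0$ is taken sufficiently small.

\smallskip
\noindent{\it The remainder.} Put $a=\widehat f(\xi)$, $a'=a\,\widehat{\Phi_r}(\xi)$ and $b=\widehat u(\xi)$. Then $|a'|\le|a|\le1$, $|b|\le2$ and $|a'-a|\lc r|\xi||a|$. By the binomial formula,
\[
|\widehat{R_n}(\xi)|=|(a'+b)^n-b^n-a^n|\le n|a'-a|+3^n|a||b|
\lc|\widehat f(\xi)|\big(r|\xi|+|\widehat u(\xi)|\big).
\]
By independence, $\E|\widehat u(\xi)|^2\le\E|\widehat\sigma(\xi)|^2\le1/P$. Since $\widehat f$ decreases rapidly, Fourier inversion gives
\[
\E\|R_n\|_{C^L}\lc\int(1+|\xi|)^L\,\E|\widehat{R_n}(\xi)|\,d\xi\lc r+P^{-1/2}
\]
for each $L$. Hence $\E N_n(R_n)\to0$, by \eqref{crude}. Moreover $\widehat{R_1}(\xi)=a'-a$, so that $N_0(R_1)\lc r$.

\smallskip
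\noindent{\it The case $1\le n<d/\alpha$.} Choose $s$ with $n\alpha<s<\min\{d,n\beta\}$. Then
\[
\|K_n*\varphi_r\|_\infty\lc r^{-d}\int_{|y|<r}|y|^{-s}\,dy\lc r^{-s}.
\]
Lemma \ref{sup} with $K=K_n$ yields $\E N_n(u^{*n})\lc r^{\frac{n\beta-s}2-\eps}\to0$.

\smallskip
\noindent{\it The case $n\ge d/\alpha$.} By \eqref{holder} and \eqref{deriv},
\[
\E N_n(u^{*n})\lc r^{-\rho_n-\eps}\,r^{\frac{n\beta-d}2-\eps}=r^{\frac{n(\beta-\alpha)}2-2\eps}\to0 .
\]

\smallskip
\noindent{\it The seminorm $N_0$.} Choose an integer $m$ with $m(\beta-\alpha)>d+2$. There is then an integer $k$ such that
\[
\frac{m\alpha}2<k<\frac{m\beta-d}2 .
\]
As $u^{*m}$ is supported in a fixed ball, $|\xi|^k|\widehat u(\xi)|^m\lc\|u^{*m}\|_{C^k}$. Since $k/m>\alpha/2$, it follows from \eqref{psi} that
\[
N_0(u)\lc\sup_{|\xi|\ge1}|\xi|^{k/m}|\widehat u(\xi)|\lc\|u^{*m}\|_{C^k}^{1/m}.
\]
By \eqref{deriv}, $\E\|u^{*m}\|_{C^k}\lc r^{\frac{m\beta-d}2-k-\eps}\to0$. Jensen's inequality now gives $\E N_0(u)\to0$.
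\end{proof}

\subsection{\it Conclusion of the proof of Theorem \ref{thmB}}
Start with any $f_0\in\cD$ and with $r_0=1$. Given $f_{j-1}$ and $r_{j-1}$, apply Lemma \ref{approx} with $f=f_{j-1}$ and $\beta=\beta_j=\alpha+1/j$. If $P=P_j$ is large enough, then $r_j=P_j^{-1/\beta_j}\le r_{j-1}/2$, and some realization $f_j\in\cD$ of $g$ satisfies
\begin{equation}\label{cauchy}
N_0(f_j-f_{j-1})+\sum_{n=1}^jN_n(f_j^{*n}-f_{j-1}^{*n})\le2^{-j}.
\end{equation}
Thus $(f_j)$ is a Cauchy sequence for $N_0$, and for each fixed $n\ge1$ the sequence $(f_j^{*n})$ is Cauchy for $N_n$. In particular these sequences are bounded in the respective seminorms.

The support of $f_j$ lies in $P_j$ balls of radius $r_j$, and also in the $r_j$-neighborhood of $\supp f_{j-1}$. Since $\sum_{i>j}r_i\le r_j$, all $f_i$ with $i\ge j$ are supported in one set $E_j$, a union of $P_j$ closed balls of radius $2r_j$. Hence a subsequence of $(f_j)$ converges weakly to a probability measure $\mu$, with $\supp\mu\subset E_j$ for every $j$. Along this subsequence $\widehat{f_j}\to\widehat\mu$ pointwise, and $f_j^{*n}\to\mu^{*n}$ weakly for every $n$.

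Property (ii) follows from the boundedness of $N_0(f_j)$. Property (iii) follows from \eqref{ball} and the boundedness of $N_n(f_j^{*n})$, because the mass of an open ball is lower semicontinuous under weak convergence. For $n\ge d/\alpha$ the sequence $(f_j^{*n})$ converges in $C^{\rho_n,\psi}$. Its limit must be the density of the compactly supported measure $\mu^{*n}$, and this is (iv).

Finally, the coverings $E_j$ show that the lower Minkowski dimension of $\supp\mu$ is at most
\[
\lim_{j\to\infty}\frac{\log P_j}{\log(1/(2r_j))}=\lim_{j\to\infty}\beta_j=\alpha .
\]
On the other hand, (iii) with $n=1$ gives $\mu(B(x,t))\lc t^\alpha$. By the mass distribution principle, $\supp\mu$ has Hausdorff dimension at least $\alpha$. Since Hausdorff dimension never exceeds lower Minkowski dimension, (i) follows. \qed

\section{Moments of random convolution powers}\label{sec:moments}
We now prove Proposition \ref{moment}. It is an inequality of Rosenthal type; general results of this kind for $U$-statistics are due to Gin\'e, Lata\l a and Zinn \cite{glz}. For sums of points the classical method of expanding an even moment suffices, and it handles repeated indices at no extra cost.

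\subsection{\it Notation and elementary bounds}
By homogeneity we may assume that $\|h\|_\infty=1$. Set
\[
v=\min\{1,\|f\|_\infty\|h\|_1\},\qquad Y_i=\delta_{X_i}-f .
\]
We refer to the elements of $\{1,\dots,P\}$ as {\it labels}, and to an $n$-tuple $\bi=(i_1,\dots,i_n)$ of labels as a {\it row}. The random variable
\[
Z(\bi)=\int h\,d(Y_{i_1}*\dots*Y_{i_n})
\]
depends only on those $X_i$ whose labels occur in $\bi$. Let $\E_i$ denote integration with respect to $X_i$, the other points being held fixed.

\begin{lemma}\label{rows}
Let $\bi$ be a row and $i$ a label.

(i) $|Z(\bi)|\le2^n$.

(ii) If $i$ occurs in $\bi$, then $\E_i|Z(\bi)|\le2^nv$.

(iii) If $i$ occurs in $\bi$ exactly once, then $\E_iZ(\bi)=0$.
\end{lemma}

\begin{proof}
Multiplying out, we write $Y_{i_1}*\dots*Y_{i_n}$ as a signed sum of $2^n$ probability measures. This gives (i).

All but one of these measures have $f$ as a convolution factor. They therefore have densities bounded by $\|f\|_\infty$, and each contributes at most $\|f\|_\infty\|h\|_1$ to $|Z(\bi)|$. The remaining one is the point mass at $X_{i_1}+\dots+X_{i_n}=mX_i+y$, where $m\ge1$ is the multiplicity of $i$ in $\bi$ and $y$ does not depend on $X_i$. For this term,
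\[
\E_i|h(mX_i+y)|=\int|h(mx+y)|f(x)\,dx\le m^{-d}\|f\|_\infty\|h\|_1 .
\]
Together with (i), this proves (ii).

In (iii), $Z(\bi)=H(X_i)-\int Hf$ for a bounded function $H$ which does not depend on $X_i$, and the claim follows.
\end{proof}

\subsection{\it Proof of Proposition \ref{moment}}
Since $q$ is even and $h$ is real,
\begin{equation}\label{expand}
\E\Big|\int h\,d\sigma^{*n}\Big|^q=P^{-nq}\sum_{\bi_1,\dots,\bi_q}\E\big[Z(\bi_1)\cdots Z(\bi_q)\big].
\end{equation}
Consider a list of rows $\bi_1,\dots,\bi_q$, and let $k$ be the number of distinct labels among its $nq$ entries. If some label $i$ occurs only once in the list, then only one factor depends on $X_i$, and the expectation vanishes by Lemma \ref{rows} (iii). Hence only lists with $k\le nq/2$ contribute.

Call the row $\bi_\ell$ {\it new} if it contains a label which is absent from $\bi_1,\dots,\bi_{\ell-1}$. A row introduces at most $n$ labels, so at least $k/n$ rows are new. If $\bi_\ell$ is new and $i$ is such a label, then $Z(\bi_1),\dots,Z(\bi_{\ell-1})$ do not depend on $X_i$. Integrating first in $X_i$ and using Lemma \ref{rows} (ii), we get
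\[
\E\big|Z(\bi_1)\cdots Z(\bi_\ell)\big|\le2^nv\;\E\big|Z(\bi_1)\cdots Z(\bi_{\ell-1})\big| .
\]
If $\bi_\ell$ is not new, the same inequality holds without the factor $v$, by Lemma \ref{rows} (i). We apply these inequalities for $\ell=q,q-1,\dots,1$. Since $v\le1$, the result is
\[
\E\big|Z(\bi_1)\cdots Z(\bi_q)\big|\le2^{nq}v^{k/n}.
\]
At most $P^kk^{nq}$ lists have exactly $k$ distinct labels. Therefore \eqref{expand} is bounded by
\[
2^{nq}P^{-nq}\sum_{k=1}^{nq/2}k^{nq}(P^nv)^{k/n}\le C_{n,q}\,P^{-nq}(1+P^nv)^{q/2}.
\]
The $q$th root of the right hand side is at most a constant times $P^{-n}+P^{-n/2}v^{1/2}$. As $v\le\|f\|_\infty\|h\|_1$, the proposition follows. \qed

\section{Fourier restriction}\label{sec:restr}

\subsection*{\it Proof of Theorem \ref{thmA}}
Apply Theorem \ref{thmB} with $\alpha=d/n$ and $\psi\equiv1$. By (i), (ii) and the case of the first power in (iii), $\mu$ is an upper regular $\alpha$-Salem measure. By (iv), $\mu^{*n}$ has a bounded density.

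The passage to \eqref{restr} is an argument of Chen \cite{chen1}, related to one of Rudin \cite{rudin}; we include it for completeness. For $w\in L^2(\mu)$ and $H\in C_c(\R^d)$, the Cauchy--Schwarz inequality on the $n$-fold product of $\mu$ gives
\[
\Big|\int H\,d(w\mu)^{*n}\Big|\le\|w\|_{L^2(\mu)}^n\Big(\int|H|^2\,d\mu^{*n}\Big)^{1/2}
\le\|w\|_{L^2(\mu)}^n\|\mu^{*n}\|_\infty^{1/2}\|H\|_2 .
\]
Thus $(w\mu)^{*n}\in L^2(\R^d)$, and by Plancherel's theorem
\[
\|\widehat{w\mu}\|_{2n}^{2n}=\|(w\mu)^{*n}\|_2^2\le\|\mu^{*n}\|_\infty\|w\|_{L^2(\mu)}^{2n}.
\]
This is the dual form of \eqref{restr} for $p=\frac{2n}{2n-1}=\frac{2d}{2d-\alpha}$. Smaller exponents follow by interpolation with the trivial case $p=1$.

The necessity of the condition on $p$ is standard, cf.\ \cite{mitsis}. If \eqref{restr} holds for some $1<p\le2$, then $\widehat\mu\in L^{p'}$ by duality. By H\"older's inequality, the energy integral $\int|\widehat\mu(\xi)|^2|\xi|^{s-d}\,d\xi$ is finite for $0<s<2d/p'$. A probability measure of finite $s$-energy has support of Hausdorff dimension at least $s$ (see \cite[Ch.~8]{wolff}). Hence $2d/p'\le\alpha$, that is, $p\le\frac{2d}{2d-\alpha}$. \qed

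\end{document}
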